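\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_i}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Uo}{\mathring{\mathbf{U}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Rq}{\mathbf{A}_q[R_{v,w}]}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\Z}{\mathbb{Z}}
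\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{The Chamber Ansatz for quantum open Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quantum Chamber Ansatz formulae for all open Richardson varieties of symmetrizable Kac-Moody type. We construct a twist automorphism of the quantized coordinate ring and show that it permutes the dual canonical basis. Every reduced subword gives an explicit embedding of this ring into a quantum torus. If the root configuration of the subword is acyclic, the variables of the torus are Laurent monomials in twisted quantum minors. This contains Oya's theorem on quantum unipotent cells, and quantizes the formulae of Marsh-Rietsch and Galashin-Lam.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{About this subject}
The \emph{Chamber Ansatz} of Berenstein, Fomin and Zelevinsky \cite{BFZ,BZ} inverts Lusztig's parametrization of a unipotent cell $N_-^w$. It writes the parameters as Laurent monomials in generalized minors, evaluated after a \emph{twist}. Berenstein and Rupel \cite{BR} found a quantum version when $w$ is the square of an acyclic Coxeter element. Oya \cite{O} proved one for every $w$, using the quantum twist automorphism of \cite{KO}.

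Unipotent cells are the case $v=e$ of the \emph{open Richardson varieties} $R_{v,w}$, $v\le w$. The aim of this paper is to extend both the quantum twist and the quantum Chamber Ansatz to all pairs $v\le w$.

\subsection{Chamber Ansatz formulae}\label{ss:classical}
Let $G$ be a simply connected semisimple complex group, with opposite Borel subgroups $B_\pm$ and unipotent radicals $N_\pm$. Then $R_{v,w}=(B_+\dot wB_+\cap B_-\dot vB_+)/B_+$. Fix a reduced word $(i_1,\dots,i_\ell)$ of $w$ and a subword which is a reduced word of $v$. Let $J$ be the set of positions \emph{not} used by the subword. Write $w_{\le k}$ and $v_{\le k}$ for the products of the letters of the word and of the subword in positions $\le k$.

Suppose that the subword is the rightmost one. Put $g_k=\exp(t_kf_{i_k})$ for $k\in J$ and $g_k=\dot s_{i_k}$ otherwise. Marsh and Rietsch \cite{MR} showed that $g_1\cdots g_\ell B_+$ parametrizes an open torus in $R_{v,w}$. If this point is written as $z\dot wB_+$ with $z\in N_+$, then
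\[
t_k=\frac{\prod_{j\ne i_k}\Delta_{v_{\le k}\varpi_j,w_{\le k}\varpi_j}(z)^{-a_{j,i_k}}}
{\Delta_{v_{\le k-1}\varpi_{i_k},w_{\le k-1}\varpi_{i_k}}(z)\,\Delta_{v_{\le k}\varpi_{i_k},w_{\le k}\varpi_{i_k}}(z)}\qquad(k\in J).
\]
Galashin and Lam \cite{GL} constructed a twist automorphism of $R_{v,w}$ and interpreted this formula through its inverse. They also proved a second Chamber Ansatz which, after the word is reversed, concerns the leftmost subword.

\subsection{Quantum Chamber Ansatz formulae---Main result}
Now let $\mathfrak g$ be any symmetrizable Kac-Moody algebra. The quantized coordinate ring $\Rq$ is recalled in subsection \ref{ss:Rich}. It receives two homomorphisms from subalgebras of $\U_q^-$,
\[
\iota\colon \A^v\to\Rq,\qquad \gamma\colon \A_w\to\Rq .
\]
Classically, $\iota(a)$ takes the value $a(n)$ at $n\dot vB_+$ ($n\in N_-$), and $\gamma(a)$ takes the value $a(z^T)$ at $z\dot wB_+$. Let $\LL_J$ be the quantum torus with generators $t_k$, $k\in J$, and relations $t_jt_k=q^{(\beta_j,\beta_k)}t_kt_j$ for $j<k$, where $\beta_k:=v_{\le k}\alpha_{i_k}$. We call $J$ \emph{acyclic} if no nonempty sum of the roots $\beta_k$, $k\in J$, with repetitions allowed, is zero.

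\begin{theorem_i}[Theorems \ref{t:main}, \ref{t:iso}, \ref{t:basis} and Corollary \ref{c:CA}]
Let $v\le w$.
\begin{enumerate}
\item There is a unique automorphism $\eta_{v,w}$ of $\Rq$ such that $\eta_{v,w}^{-1}\circ\iota=\gamma$ on $\A_w\cap\A^v$. It permutes the dual canonical basis.
\item For every reduced word of $w$ and every reduced subword for $v$, there is an explicit embedding $\Phi_J\colon\Rq\to\LL_J$. The twisted quantum minors satisfy
\[
D'_{k,\lambda}:=(\Phi_J\circ\gamma)(D_{w_{\le k}\lambda,v_{\le k}\lambda})
=F_{k,\lambda}\prod_{j\in J,\,j\le k}q_{i_j}^{d_j(d_j+1)/2}\,t_j^{-d_j}.
\]
Here $d_j=\langle w_{\le j}h_{i_j},w_{\le k}\lambda\rangle$, the product is in increasing order, and $F_{k,\lambda}$ is an explicit polynomial of weight $0$ with constant term $1$.
\item If $J$ is acyclic, then $F_{k,\lambda}=1$. For $k\in J$, $i=i_k$ and $\lambda_i=-\sum_{j\ne i}a_{ji}\varpi_j$, we then have
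\[
t_k=q_i\,q^{(v_{\le k}\varpi_i,\,w_{\le k-1}\varpi_i-v_{\le k}\varpi_i)}\,(D'_{k-1,\varpi_i})^{-1}(D'_{k,\varpi_i})^{-1}D'_{k,\lambda_i}.
\]
\end{enumerate}
\end{theorem_i}

For $v=e$, parts (2) and (3) are \cite[Theorem 3.5, Corollary 3.7]{O}, with a different proof, and (1) is due to Kimura and Oya \cite{KO}. The rightmost and the leftmost subwords are always acyclic, so every pair $(v,w)$ and every reduced word of $w$ carry a Chamber Ansatz. These two cases quantize the two formulae of subsection \ref{ss:classical}; see the appendix. In finite type the acyclic subwords correspond to the vertices of the brick polyhedron \cite{JS}. For the subwords other than the two extreme ones, we have not found (3) in the literature even at $q=1$. The hypothesis of (3) cannot be omitted (Example \ref{e:cyclic}). We do not claim that it is necessary for each individual subword.

The closest earlier results in the quantum setting are the following. Lenagan and Yakimov \cite{LY} embedded $\Rq$ into the tori given by Cauchon's algorithm and expressed the Cauchon generators by quantum minors. For the rightmost subword their minors are ours. They also constructed a quantum twist map, which is an anti-isomorphism $\A_q[R_{v^{-1},w^{-1}}]\to\Rq$ and thus a different map from $\eta_{v,w}$. Leclerc \cite{Le} realized $\mathbb C[R_{v,w}]$ as a localized ring of double invariants, of which $\A_w\cap\A^v$ is the quantum analogue. Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2,KKOP3} categorified this ring and proved that its localized category is rigid. Their equivalences of localized categories are categorical counterparts of the two isomorphisms in Theorem \ref{t:iso}. Quantum twists defined through cluster structures appear in \cite{KQW,JO}. Our proofs use neither categorification nor cluster algebras, and we do not compare $\eta_{v,w}$ with the duality functor or with the cluster twists.

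\subsection{Notation}
Algebras are over $\Q(q)$ unless stated otherwise. A sum $\sum_i n_i\alpha_i$ has height $\hgt(\sum_in_i\alpha_i)=\sum_in_i$. The symbol $\perp$ denotes orthogonal complements, and $\rho:=\sum_i\varpi_i$.

\section{Preliminaries}

\subsection{Quantized enveloping algebras}
Our conventions are those of \cite[Section 2]{O}. Thus $P\supset P_+$ is the weight lattice with its dominant weights, $Q\supset Q_+$ is the root lattice with its positive cone, $W$ is the Weyl group, $a_{ij}=\langle h_i,\alpha_j\rangle$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $\U_q$ has generators $e_i,f_i,q^h$ and halves $\U_q^\pm$. For $\beta\in Q$, the element $k_\beta$ acts on vectors of weight $\mu$ by $q^{(\beta,\mu)}$, and $k_i=k_{\alpha_i}$. The anti-involution $\varphi$ exchanges $e_i$ with $f_i$ and fixes $q^h$. We use the coproduct
\[
\Delta(e_i)=e_i\otimes k_i^{-1}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+k_i\otimes f_i .
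\]

Let $r\colon\U_q^-\to\U_q^-\otimes\U_q^-$ be the algebra map with $r(f_i)=f_i\otimes1+1\otimes f_i$, for the product $(y_1\otimes y_2)(z_1\otimes z_2)=q^{-(\wt y_2,\wt z_1)}y_1z_1\otimes y_2z_2$. If $r(y)=\sum y_{(1)}\otimes y_{(2)}$, then
\begin{equation}\label{eq:cop}
\Delta(y)=\sum y_{(1)}k_{-\wt y_{(2)}}\otimes y_{(2)},\qquad
\Delta(\varphi(y))=\sum\varphi(y_{(1)})\otimes\varphi(y_{(2)})k_{\wt y_{(1)}}.
\end{equation}
Also $r(f_i^{(n)})=\sum_{p+p'=n}q_i^{-pp'}f_i^{(p)}\otimes f_i^{(p')}$.

The algebra $\U_q^-$ is a domain. Lusztig's nondegenerate symmetric form on it satisfies $(ab,y)_L=(a\otimes b,r(y))_L$ and $(\hat f_i,f_i)_L=1$, where $\hat f_i:=(1-q_i^2)f_i$. For $a,y\in\U_q^-$, define $\partial_i^{(n)}a$ and $y\cdot a$ by
\[
(\partial_i^{(n)}a,z)_L=(a,f_i^{(n)}z)_L,\qquad (y\cdot a,z)_L=(a,zy)_L\qquad(z\in\U_q^-).
\]
We shall use the $q$-exponential and its inverse,
\[
Y_i(t)=\sum_{n\ge0}q_i^{n(n-1)/2}t^nf_i^{(n)},\qquad
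Y_i(t)^{-1}=\sum_{n\ge0}(-1)^nq_i^{-n(n-1)/2}t^nf_i^{(n)}.
\]

For $\lambda\in P_+$, let $V(\lambda)$ be the simple module with highest weight vector $u_\lambda$ and contravariant form $(\ ,\ )^\varphi_\lambda$. Let $u_{x\lambda}$, $x\in W$, be the extremal vectors obtained from $u_\lambda$ by divided powers. We regard $V(\lambda+\mu)$ as a submodule of $V(\lambda)\otimes V(\mu)$, so that $u_{x(\lambda+\mu)}=u_{x\lambda}\otimes u_{x\mu}$. Set
\[
V_x(\lambda):=\U_q^+u_{x\lambda},\qquad V^x(\lambda):=\U_q^-u_{x\lambda}.
\]
The Demazure modules $V_x(\lambda)$ increase with $x$ in the Bruhat order. If $s_ix>x$, then $e_iu_{x\lambda}=0=f_iu_{s_ix\lambda}$, and $V_{s_ix}(\lambda)$ is stable under $f_i$ \cite{Ka2}.

\subsection{Lusztig's braid group symmetries}
Let $T_i=T''_{i,1}$ be Lusztig's operator on $\U_q$ and on integrable modules, so that $T_i(yu)=T_i(y)T_i(u)$.

\begin{proposition}[{\cite[5.2.2, 5.3.4, 38.1.6, 38.2.1]{Lu}, \cite[Section 3]{Ka1}}]\label{p:braid}\leavevmode
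\begin{enumerate}
\item If $u$ is a weight vector with $e_iu=0$, then $T_i^{-1}u=f_i^{(\langle h_i,\wt u\rangle)}u$.
\item The space $\U_q^-\cap T_i\U_q^-$ equals $(f_i\U_q^-)^\perp$ and is a complement of $f_i\U_q^-$. The space $\U_q^-\cap T_i^{-1}\U_q^-$ equals $(\U_q^-f_i)^\perp$ and is a complement of $\U_q^-f_i$. The map $T_i$ is an isometry from the second space onto the first. The projection onto the first space along $f_i\U_q^-$ is $\sum_{n\ge0}(-1)^nq_i^{-n(n-1)/2}\hat f_i^{\,n}\partial_i^{(n)}$.
\item For integrable modules $M$ and $N$, the image of $T_i^{-1}-T_i^{-1}\otimes T_i^{-1}$ on $M\otimes N$ lies in $M\otimes e_iN$.
\end{enumerate}
\end{proposition}

Lusztig's coproduct is conjugate to ours by an operator that is scalar on each $M_\mu\otimes N_\nu$ and commutes with $T_i\otimes T_i$. So (3) holds for both.

Let $\epsilon=\pm1$, and let $(j_1,\dots,j_p)$ be a reduced word of $x$. Put $T_{x,\epsilon}=T_{j_1}^\epsilon\cdots T_{j_p}^\epsilon$. Let $\U^-(x,\epsilon)$ be the subalgebra generated by the root vectors $T_{j_1}^\epsilon\cdots T_{j_{k-1}}^\epsilon(f_{j_k})$. Their ordered monomials form a basis of it. Define $\U^+(x,\epsilon)$ in the same way, and put $\U^\pm[x,\epsilon]:=\U_q^\pm\cap T_{x,\epsilon}\U_q^\pm$. We write $\Uo^\pm(x,\epsilon)$ and $\Uo^\pm[x,\epsilon]$ for the augmentation ideals. The map $\varphi$ permutes these algebras, changing both the sign $\pm$ and $\epsilon$.

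\begin{proposition}[{\cite[Theorem 1.1 and Section 1]{Ki}}]\label{p:fact}
Multiplication in either order is a linear isomorphism $\U^\pm(x,\epsilon)\otimes\U^\pm[x,\epsilon]\to\U_q^\pm$.
\end{proposition}

The reference treats $\U_q^-$ and $\epsilon=1$. The other cases follow by the standard involutions of $\U_q$.

\begin{lemma}\label{l:free}
The vector $u_{x\lambda}$ is killed by $\Uo^-(x,\epsilon)$ and $\Uo^+[x,\epsilon]$. Hence $V_x(\lambda)=\U^+(x,\epsilon)u_{x\lambda}$ and $V^x(\lambda)=\U^-[x,\epsilon]u_{x\lambda}$.

Let $\beta\in Q$, and assume that $\langle h_i,\lambda\rangle\ge\hgt(-x^{-1}\beta)$ for all $i$. Then both $y\otimes z\mapsto yzu_{x\lambda}$ and $y\otimes z\mapsto zyu_{x\lambda}$ are bijections $(\U^+(x,\epsilon)\otimes\U^-[x,\epsilon])_\beta\to V(\lambda)_{x\lambda+\beta}$. In weight $x\lambda+\beta$ we have
\[
V(\lambda)=V^x(\lambda)\oplus\Uo^+(x,\epsilon)V(\lambda)=V_x(\lambda)\oplus\Uo^-[x,\epsilon]V(\lambda).
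\]
\end{lemma}

\begin{proof}
Apply $T_{x,\epsilon}^{-1}=T_{x^{-1},-\epsilon}$. It sends $u_{x\lambda}$ to a multiple of $u_\lambda$, and $\U^\pm[x,\epsilon]$ onto $\U^\pm[x^{-1},-\epsilon]$. As one sees on root vectors, it sends each weight space of $\U^\pm(x,\epsilon)$ onto a weight space of $\U^\mp(x^{-1},-\epsilon)$ times a Cartan element. With Proposition \ref{p:fact}, this gives the first two assertions. Proposition \ref{p:fact} for $x^{-1}$ and the presentation $V(\lambda)=\U_q^-/\sum_i\U_q^-f_i^{\langle h_i,\lambda\rangle+1}$ show that the two maps are surjective for all $\beta$, and bijective under the stated assumption. The decompositions follow.
\end{proof}

\subsection{Unipotent quantum matrix coefficients and dual canonical bases}
Let $\Sq(\lambda)$ be the graded dual of $V(\lambda)$. It consists of the forms $c_u=(u,\cdot)_\lambda^\varphi$, and we set $\wt c_u=\wt u$ and $c_{x\lambda}=c_{u_{x\lambda}}$. The direct sum $\Sq=\bigoplus_{\lambda\in P_+}\Sq(\lambda)$ is an algebra, the product $cc'$ being the restriction of $c\otimes c'$ to $V(\lambda+\lambda')$. Note that $c_{x\lambda}c_{x\lambda'}=c_{x(\lambda+\lambda')}$.

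For $u,u'\in V(\lambda)$, define $D_{u,u'}\in\U_q^-$ by $(D_{u,u'},y)_L=(u,yu')_\lambda^\varphi$. Then $y\cdot D_{u,u'}=D_{u,yu'}$. The \emph{quantum minors} are the elements $D_{x\lambda,x'\lambda}:=D_{u_{x\lambda},u_{x'\lambda}}$. Define $\pi^x,\pi_x\colon\Sq\to\U_q^-$ by
\[
\pi^x(c_u)=D_{u,u_{x\lambda}},\qquad \pi_x(c_u)=D_{u_{x\lambda},u}\qquad(u\in V(\lambda)).
\]
Thus $(\pi^x(c),y)_L=c(yu_{x\lambda})$ and $(\pi_x(c),y)_L=c(\varphi(y)u_{x\lambda})$. For weight vectors $c\in\Sq(\lambda)$ and $c'\in\Sq(\lambda')$, formula \eqref{eq:cop} gives
\begin{equation}\label{eq:prod}
\begin{split}
\pi^x(cc')&=q^{(x\lambda,\,x\lambda'-\wt c')}\pi^x(c)\pi^x(c'),\\
\pi_x(cc')&=q^{(x\lambda-\wt c,\,x\lambda')}\pi_x(c)\pi_x(c').
\end{split}
\end{equation}
Therefore $\A^x:=\pi^x(\Sq)$ and $\A_x:=\pi_x(\Sq)$ are subalgebras of $\U_q^-$. Since $\pi^x(c_{x\lambda})=\pi_x(c_{x\lambda})=1$, they are the directed unions of the images of the spaces $\Sq(\lambda)$. Moreover
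\[
I^x:=\bigoplus_\lambda\{c\in\Sq(\lambda)\mid c(V^x(\lambda))=0\},\qquad
I_x:=\bigoplus_\lambda\{c\in\Sq(\lambda)\mid c(V_x(\lambda))=0\}
\]
are two-sided ideals of $\Sq$, being the kernels of $\pi^x$ and $\pi_x$ in each degree $\lambda$. It is known that $\A_x=\U^-(x,-1)$; see \cite[Appendix A]{O} and \cite[Section 5]{KO}.

\begin{lemma}\label{l:inv}\leavevmode
\begin{enumerate}
\item $\A^x=(\U_q^-\,\Uo^-(x,\epsilon))^\perp$ and $\A_x=(\Uo^-[x,\epsilon]\,\U_q^-)^\perp$.
\item If $xs_i>x$, then $\A_x$ is spanned by the spaces $\pi_x(\Sq(\lambda))$ with $\langle h_i,\lambda\rangle=0$. In particular $\A_x\subset\A_{xs_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{p:fact} and Lemma \ref{l:free}, the common annihilator of the vectors $u_{x\lambda}$ is $\U_q^-\Uo^-(x,\epsilon)$ in $\U_q^-$, and $\U_q^+\Uo^+[x,\epsilon]$ in $\U_q^+$. Apply $\varphi$ to the latter and take orthogonal complements.

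(2) Suppose that a homogeneous $y\in\U_q^+$ kills $u_{x\lambda}$ whenever $\langle h_i,\lambda\rangle=0$. By duality, it suffices to show that $y$ kills every $u_{x\lambda}$. We may assume $y\in\U^+(x,-1)$. As in the proof of Lemma \ref{l:free}, $y$ corresponds to some $y'\in\U^-(x^{-1},1)$ that kills $u_\lambda$ whenever $\langle h_i,\lambda\rangle=0$. Taking the other coordinates of $\lambda$ large, we get $y'\in\U_q^-f_i$. But $s_ix^{-1}>x^{-1}$, so $T_i(y')\in\U_q^-$. Proposition \ref{p:braid} (2) forces $y'=0$.
\end{proof}

Let $\Bup$ be the dual canonical basis of $\U_q^-$. Let $\{c_b\}_{b\in\mathcal B(\lambda)}$ be the basis of $\Sq(\lambda)$ dual to the canonical basis of $V(\lambda)$. The next statement is the dual form of Kashiwara's theorem on the action of canonical basis elements on extremal vectors.

\begin{proposition}[{\cite[Section 8.2]{Ka3}}]\label{p:can}
Each of the maps $\pi^x$ and $\pi_x$ sends $\{c_b\}_{b\in\mathcal B(\lambda)}$ into $\Bup\cup\{0\}$, and its nonzero values on this set are distinct.
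\end{proposition}

\subsection{Quantum open Richardson varieties}\label{ss:Rich}
From now on, fix $v\le w$. For a weight vector $c\in\Sq(\mu)$, formula \eqref{eq:prod} gives the well-known relations (cf.~\cite{Go,Y})
\begin{equation}\label{eq:comm}
\begin{split}
c_{v\lambda}c&\equiv q^{(v\lambda,\,v\mu-\wt c)}c\,c_{v\lambda}\mod I^v,\\
c\,c_{w\lambda}&\equiv q^{(w\lambda,\,w\mu-\wt c)}c_{w\lambda}c\mod I_w.
\end{split}
\end{equation}
So we can localize $\Sq/(I_w+I^v)$ at all the elements $c_{v\lambda}$ and $c_{w\lambda}$.

\begin{definition}
The algebra $\Rq$ is the degree zero part of this localization. It consists of the elements $c_{w\lambda}^{-1}c\,c_{v\mu}^{-1}$ with $c\in\Sq(\lambda+\mu)$, and it is graded by weight. By \eqref{eq:prod} and \eqref{eq:comm}, there are algebra homomorphisms
\[
\iota\colon\A^v\to\Rq,\quad \pi^v(c)\mapsto c\,c_{v\lambda}^{-1},\qquad
\gamma\colon\A_w\to\Rq,\quad \pi_w(c)\mapsto c_{w\lambda}^{-1}c,
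\]
where $c\in\Sq(\lambda)$. The map $\iota$ preserves weights, and $\gamma$ reverses them.
\end{definition}

The minor $D_\lambda:=D_{w\lambda,v\lambda}$ lies in $\A_w^v:=\A_w\cap\A^v$. It is nonzero because $u_{v\lambda}\in V_w(\lambda)$. Through $\gamma$, the algebra $\Rq$ is the localization of $\A_w/\pi_w(I^v)$ at the $D_\lambda$. Up to conventions, this is the definition in \cite{LY}.

Put $\tau_\lambda(X):=c_{w\lambda}Xc_{v\lambda}^{-1}$. For homogeneous $X\in\Rq$, \eqref{eq:comm} gives
\begin{equation}\label{eq:tau}
\tau_\lambda(X)=q^{-(v\lambda,\wt X)}\iota(D_\lambda)X,\qquad
\tau_\lambda^{-1}(X)=q^{(v\lambda,\wt X)}\gamma(D_\lambda)X .
\end{equation}

As a vector space, $\Rq$ is the direct limit over $(\lambda,\mu)$ of the spaces $\Sq(\lambda+\mu)/(I_w+I^v)$, with transition maps $c\mapsto c_{w\lambda'}c\,c_{v\mu'}$. By Proposition \ref{p:can}, each of these spaces has a basis formed by the nonzero images of the $c_b$. We have $\pi_w(c_{w\lambda'}c)=\pi_w(c)$ and $\pi^v(c\,c_{v\mu'})=\pi^v(c)$. So, by the same proposition, the transition maps send basis vectors to basis vectors or to zero. Consequently the set
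\[
\mathbf B_{v,w}:=\{c_{w\lambda}^{-1}c_b\,c_{v\mu}^{-1}\mid\lambda,\mu\in P_+,\ b\in\mathcal B(\lambda+\mu)\}\setminus\{0\}
\]
is a basis of $\Rq$, and it is stable under all $\tau_\lambda^{\pm1}$. We call it the \emph{dual canonical basis}.

\section{Quantum Chamber Ansatz}

Fix a reduced word $(i_1,\dots,i_\ell)$ of $w$ and a set $J\subset\{1,\dots,\ell\}$ such that $(i_k)_{k\notin J}$ is a reduced word of $v$. Define $w_{\le k}$, $v_{\le k}$ and $\beta_k=v_{\le k}\alpha_{i_k}$ as in the introduction.

\begin{definition}
Let $\PP_J$ be the algebra generated by $t_k$, $k\in J$, with relations $t_jt_k=q^{(\beta_j,\beta_k)}t_kt_j$ for $j<k$. It is graded by $\wt t_k=-\beta_k$. Let $\LL_J$ be the corresponding quantum torus. For $\bm a\in\Z^J$, put
\[
t^{[\bm a]}:=\prod_{k\in J}q_{i_k}^{a_k(a_k-1)/2}t_k^{a_k}\quad\text{(in increasing order)}.
\]
For $0\le k\le\ell$ and $\lambda\in P$, let $\bm d(k,\lambda)\in\Z^J$ have $j$-th entry $\langle h_{i_j},s_{i_{j+1}}\cdots s_{i_k}\lambda\rangle$ if $j\le k$, and $0$ if $j>k$.
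\end{definition}

We have $t^{[\bm a]}t^{[\bm b]}=q^{-\omega(\bm a,\bm b)}t^{[\bm a+\bm b]}$, where
\[
\omega(\bm a,\bm b):=\sum_{j<k}a_kb_j(\beta_j,\beta_k)+\frac12\sum_ka_kb_k(\beta_k,\beta_k).
\]

We now construct an analogue of the Feigin homomorphism \cite{Be}, by induction on $\ell$. Write $i=i_1$. A prime will indicate the object attached to the word with its first letter deleted, the other positions keeping their numbers. Thus $v'=v$ if $1\in J$, and $v'=s_iv<v$ if $1\notin J$. The algebra $\PP'$ is a subalgebra of $\PP_J$. Its own grading agrees with that of $\PP_J$ if $1\in J$, and differs from it by $s_i$ if $1\notin J$.

\begin{definition}\label{d:phi}
Define $\phi\colon\A^v\to\PP_J$ and operators $g_1,\dots,g_\ell$ as follows. If $\ell=0$, put $\phi(a)=(a,1)_L$. If $\ell>0$, take $g_2,\dots,g_\ell$ from the shorter word and put
\begin{align*}
\phi(a)&=\sum_{n\ge0}q_i^{n(n-1)/2}t_1^n\,\phi'(\partial_i^{(n)}a),& g_1&=Y_i(t_1)&&\text{if }1\in J,\\
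\phi(a)&=\phi'(T_ia),& g_1&=T_i^{-1}Y_i(m_1)^{-1}&&\text{if }1\notin J,
\end{align*}
where $m_1:=\phi'(\hat f_i)$. The $g_k$ act on $M\otimes\PP_J$ for every integrable module $M$, their coefficients $t_k$ and $m_k$ multiplying $\PP_J$ from the left.
\end{definition}

In the second case $\hat f_i$ does lie in $\A^{v'}$, being a nonzero multiple of $D_{f_iu_{v'\rho},u_{v'\rho}}$.

\begin{proposition}\label{p:phi}
The map $\phi$ is a well-defined algebra homomorphism, and it preserves weights. For $c\in\Sq(\lambda)$ we have $\phi(\pi^v(c))=c(g_1\cdots g_\ell u_\lambda)$.
\end{proposition}

\begin{proof}
The case $\ell=0$ is clear. Let $\ell>0$ and $a=\pi^v(c)$.

Suppose $1\in J$. Then $\partial_i^{(n)}a=\pi^v(c\circ f_i^{(n)})$. So $\phi$ is well defined and weight preserving, and the formula follows by induction. Expanding $r(f_i^{(n)}z)$ gives, for homogeneous $a$ and $b$,
\[
\partial_i^{(n)}(ab)=\sum_{p+p'=n}q_i^{-pp'}q^{p'(\alpha_i,\,\wt\partial_i^{(p)}a)}\,(\partial_i^{(p)}a)(\partial_i^{(p')}b).
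\]
Now $t_1z=q^{-(\alpha_i,\wt z)}zt_1$ for homogeneous $z\in\PP'$, and $\binom n2-pp'=\binom p2+\binom{p'}2$. Hence $\phi(ab)=\phi(a)\phi(b)$.

Suppose $1\notin J$. Since $f_iu_{v\lambda}=0$, we have $a\in(\U_q^-f_i)^\perp$, and so $T_ia\in(f_i\U_q^-)^\perp$. For $y\in(f_i\U_q^-)^\perp$,
\[
(T_ia,y)_L=(a,T_i^{-1}y)_L=c\bigl(T_i^{-1}(yu_{v'\lambda})\bigr)=(\pi^{v'}(c\circ T_i^{-1}),y)_L .
\]
Thus $T_ia$ is the projection of $\pi^{v'}(c\circ T_i^{-1})$ described in Proposition \ref{p:braid} (2):
\[
T_ia=\sum_{n\ge0}(-1)^nq_i^{-n(n-1)/2}\hat f_i^{\,n}\,\pi^{v'}(c\circ T_i^{-1}\circ f_i^{(n)})\in\A^{v'}.
\]
So $\phi=\phi'\circ T_i$ is a well-defined, weight preserving homomorphism. Applying $\phi'$ to the last equality gives the formula.
\end{proof}

For $0\le k\le\ell$ and $c\in\Sq(\lambda)$, put $\phi_k(c):=c(g_1\cdots g_ku_\lambda)\in\PP_J$. Each $m_j$ is homogeneous of nonzero weight. By induction on the word, Definition \ref{d:phi} gives the following three facts.
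\begin{itemize}
\item[(a)] The vector $g_1\cdots g_ku_\lambda$ lies in $V_{w_{\le k}}(\lambda)\otimes\PP_J$.
\item[(b)] Each of its terms $\xi\otimes t^{[\bm a]}$ satisfies $\wt\xi=v_{\le k}\lambda+\wt t^{[\bm a]}$.
\item[(c)] Its constant term is $u_{v_{\le k}\lambda}$.
\end{itemize}
In particular $F_{k,\lambda}:=\phi_k(c_{v_{\le k}\lambda})$ has weight $0$ and constant term $1$.

\begin{theorem}\label{t:main}
There is a weight preserving algebra homomorphism $\Phi_J\colon\Rq\to\LL_J$ with $\Phi_J\circ\iota=\phi$. For $0\le k\le\ell$ and any weight vector $c\in\Sq(\lambda)$, it satisfies
\begin{equation}\label{eq:main}
(\Phi_J\circ\gamma)(\pi_{w_{\le k}}(c))=q^{(w_{\le k}\lambda,\,w_{\le k}\lambda-\wt c)}\,\phi_k(c)\,\bigl(t^{[\bm d(k,\lambda)]}\bigr)^{-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:minor}
D'_{k,\lambda}:=(\Phi_J\circ\gamma)(D_{w_{\le k}\lambda,v_{\le k}\lambda})=F_{k,\lambda}\,t^{[-\bm d(k,\lambda)]}.
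\end{equation}
If $J$ is acyclic, then $F_{k,\lambda}=1$.
\end{theorem}

The map $\Phi_J$ is injective; this will be shown in Theorem \ref{t:iso}.

\begin{proof}
The truncated product $g_1\cdots g_k$ depends on the later letters through the $m_j$. The first claim says that it is nevertheless multiplicative against extremal coefficients.

\begin{claim}\label{cl:mult}
Put $x=w_{\le k}$ and $y=v_{\le k}$. For $c\in\Sq(\lambda)$ and $\mu\in P_+$,
\[
\phi_k(c\,c_{x\mu})=q^{(y\lambda,\,y\mu-x\mu)}\,\phi_k(c)\,t^{[\bm d(k,\mu)]}.
\]
In particular $\phi_k(c_{x\mu})=t^{[\bm d(k,\mu)]}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:mult}]
We use induction on $k$, for all words at once. The case $k=0$ is trivial. Put $G=g_2\cdots g_ku_\lambda$, $H=g_2\cdots g_k(u_\lambda\otimes u_\mu)$ and $x'=s_ix$. The induction hypothesis reads
\[
(1\otimes c_{x'\mu})H=q^{(y'\lambda,\,y'\mu-x'\mu)}\,G\,t^{[\bm d']},
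\]
where $\bm d'$ consists of the entries of $\bm d(k,\mu)$ in positions $\ge2$. We must compute $(1\otimes c_{x\mu})g_1H$.

Let $1\notin J$, so that $y=s_iy'$. Since $c_{x\mu}\circ e_i=0$, Proposition \ref{p:braid} (3) gives
\[
(1\otimes c_{x\mu})\circ T_i^{-1}=T_i^{-1}\circ(1\otimes c_{x'\mu}).
\]
Since $c_{x'\mu}\circ f_i=0$, the map $1\otimes c_{x'\mu}$ commutes with $f_i$. Hence $(1\otimes c_{x\mu})g_1H=g_1(1\otimes c_{x'\mu})H$, which is the assertion.

Let $1\in J$, so that $y=y'$. Put $n=\langle h_i,x'\mu\rangle$. By \eqref{eq:cop},
\[
\Delta(Y_i(t_1))=(Y_i(t_1)\otimes1)\sum_{p\ge0}q_i^{p(p-1)/2}t_1^p\,k_i^p\otimes f_i^{(p)}.
\]
By (a), the second tensor factors of $H$ lie in $V_{x'}(\mu)$. On this space $c_{x\mu}\circ f_i^{(p)}=\delta_{p,n}c_{x'\mu}$. Indeed, $e_i^{(p)}u_{x\mu}$ is zero for $p>n$ and equals $u_{x'\mu}$ for $p=n$, while for $p<n$ its weight does not occur in $V_{x'}(\mu)$. Therefore
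\[
(1\otimes c_{x\mu})g_1H=q^{(y\lambda,\,y\mu-x'\mu)}q_i^{n(n-1)/2}\,Y_i(t_1)\,t_1^nk_i^n\,G\,t^{[\bm d']}.
\]
By (b), we have $t_1k_iG=q^{(\alpha_i,y\lambda)}Gt_1$. Since $x\mu=x'\mu-n\alpha_i$, the assertion follows.
\end{proof}

Adjoin to $\LL_J$ a group of invertible elements $E^\lambda$, $\lambda\in P$, with $E^\lambda E^\mu=E^{\lambda+\mu}$ and $E^\lambda z=q^{-(v\lambda,\wt z)}zE^\lambda$. By \eqref{eq:prod} and Proposition \ref{p:phi}, the map
\[
\Sq(\lambda)\ni c\mapsto\phi(\pi^v(c))E^\lambda=\phi_\ell(c)E^\lambda
\]
is an algebra homomorphism on $\Sq$. It kills $I^v$, and it kills $I_w$ by (a). It sends $c_{v\lambda}$ to $E^\lambda$ and, by Claim \ref{cl:mult}, $c_{w\lambda}$ to $t^{[\bm d(\ell,\lambda)]}E^\lambda$. These images are invertible. So the map extends to the localization, and its degree zero part is the required $\Phi_J$. By \eqref{eq:comm}, we have $c_{w\lambda}^{-1}c=q^{(w\lambda,w\lambda-\wt c)}c\,c_{w\lambda}^{-1}$. This proves \eqref{eq:main} for $k=\ell$.

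\begin{claim}\label{cl:well}
The right-hand side of \eqref{eq:main} depends only on $\pi_{w_{\le k}}(c)$. It therefore defines a linear map $\Psi_k\colon\A_{w_{\le k}}\to\LL_J$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:well}]
Put $x=w_{\le k}$. By (a), the right-hand side vanishes on $I_x$. This settles the comparison of two elements of the same degree $\lambda$. Replacing $c$ by $c\,c_{x\mu}$ multiplies $\pi_x(c)$ by $q^{(x\lambda-\wt c,\,x\mu)}$, by \eqref{eq:prod}. Claim \ref{cl:mult}, applied to $c$ and to $c_{x\lambda}$, shows that the right-hand side is multiplied by the same scalar. Any two elements can be moved to a common degree in this way.
\end{proof}

Now let $k\ge1$ and $\langle h_{i_k},\lambda\rangle=0$. Then $g_ku_\lambda=u_\lambda$, $u_{w_{\le k}\lambda}=u_{w_{\le k-1}\lambda}$ and $\bm d(k,\lambda)=\bm d(k-1,\lambda)$. So $\Psi_k$ and $\Psi_{k-1}$ agree on $\pi_{w_{\le k-1}}(\Sq(\lambda))$. By Lemma \ref{l:inv} (2), these spaces span $\A_{w_{\le k-1}}$. Hence $\Psi_{k-1}$ is a restriction of $\Psi_k$. As $\Psi_\ell=\Phi_J\circ\gamma$, we obtain \eqref{eq:main} for every $k$.

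Claim \ref{cl:mult} with $c=c_{x\lambda}$ gives
\begin{equation}\label{eq:omega}
\omega(\bm d(k,\lambda),\bm d(k,\mu))=(v_{\le k}\lambda,\,v_{\le k}\mu-w_{\le k}\mu),
\end{equation}
first for dominant weights and then, by bilinearity, for all weights. For $\lambda=\mu$, the right-hand side equals $(w_{\le k}\lambda,w_{\le k}\lambda-v_{\le k}\lambda)$. Since $t^{[-\bm d]}=q^{\omega(\bm d,\bm d)}(t^{[\bm d]})^{-1}$, formula \eqref{eq:minor} is the case $c=c_{v_{\le k}\lambda}$ of \eqref{eq:main}. Finally, if $J$ is acyclic, the only elements of weight $0$ in $\PP_J$ are the constants, so $F_{k,\lambda}=1$.
\end{proof}

\begin{corollary}\label{c:CA}
Assume that $J$ is acyclic. Let $k\in J$, $i=i_k$ and $\lambda_i=-\sum_{j\ne i}a_{ji}\varpi_j$. Then
\[
t_k=q_i\,q^{(v_{\le k}\varpi_i,\,w_{\le k-1}\varpi_i-v_{\le k}\varpi_i)}\,(D'_{k-1,\varpi_i})^{-1}(D'_{k,\varpi_i})^{-1}D'_{k,\lambda_i}.
\]
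Up to a power of $q$, the last factor equals $\prod_{j\ne i}(D'_{k,\varpi_j})^{-a_{ji}}$.
\end{corollary}

\begin{proof}
Let $\bm e$ be the $k$-th unit vector. Put $\bm a=\bm d(k-1,\varpi_i)$ and $\bm b=\bm d(k,\varpi_i)=\bm d(k-1,s_i\varpi_i)+\bm e$. The weight $\varpi_i+s_i\varpi_i-\lambda_i$ vanishes on all coroots, so $\bm a+\bm b-\bm e=\bm d(k,\lambda_i)$. Hence
\[
D'_{k,\varpi_i}D'_{k-1,\varpi_i}t_k=q^{\omega(\bm a+\bm b,\bm e)-\omega(\bm b,\bm a)}D'_{k,\lambda_i}.
\]
Clearly $\omega(\bm a+\bm b,\bm e)=(\alpha_i,\alpha_i)/2$. Put $\delta=v_{\le k}\varpi_i-w_{\le k-1}\varpi_i$. Then $\delta=\sum_ja_j\beta_j$, by (b), Claim \ref{cl:mult} and the equality $v_{\le k}=v_{\le k-1}$. Using \eqref{eq:omega}, we find
\[
\omega(\bm b,\bm a)=(v_{\le k}s_i\varpi_i,\delta)+(\beta_k,\delta)=(v_{\le k}\varpi_i,\delta).
\]
The last assertion holds because $\bm d(k,\lambda)$ is linear in $\lambda$.
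\end{proof}

The factorization problem can also be solved without acyclicity, by a recursion.

\begin{corollary}
For every $J$, each $t_k$ lies in the skew field $K$ generated by the image of $\Phi_J$ in the skew field of fractions of $\LL_J$.
\end{corollary}

\begin{proof}
Suppose that $t_j\in K$ or $m_j\in K$, as appropriate, for all $j<k$. Put $i=i_k$, $u=u_{\varpi_i}$ and $z=t^{[\bm d(k,\varpi_i)]}$. By \eqref{eq:main}, the vector $(g_1\cdots g_ku)z^{-1}$ has coefficients in $K$. Applying $(g_1\cdots g_{k-1})^{-1}$, we see that the same holds for $(g_ku)z^{-1}$. Now $g_ku$ equals $u+t_kf_iu$ or $f_iu+q_i^{-1}m_ku$. The ratio of the two coefficients gives $t_k\in K$ or $m_k\in K$.
\end{proof}

\begin{example}\label{e:cyclic}
Let $a_{12}a_{21}\ge3$, and take the word $(1,2,1,2,1)$ with $v=s_1$ and $J=\{1,2,4,5\}$. Then $\beta_1+\beta_5=0$ and $m_3=t_5$. We get $F_{3,\varpi_1}=1+q_1^{-1}t_1t_5$, so $D'_{3,\varpi_1}$ is not a monomial. On the other hand, for the word $(1,2,1,2)$ and $v=s_1s_2$, the set $J=\{2,3\}$ is acyclic, although its subword is neither leftmost nor rightmost.
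\end{example}

The rightmost subword is characterized by the condition that all $\beta_k$, $k\in J$, are positive. The leftmost one is characterized by the condition that all $v^{-1}\beta_k$, $k\in J$, are positive (see \cite{MR,JS}). In particular both are acyclic. In the first case, $\Phi_J$ takes a simple form.

\begin{corollary}\label{c:MR}
Assume that the subword is the rightmost one. Then all $m_k$ vanish, and for $c\in\Sq(\lambda)$ we have
\[
\Phi_J(c\,c_{v\lambda}^{-1})=\sum_{\bm a}c\bigl(f_{i_1}^{(a_1)}\cdots f_{i_\ell}^{(a_\ell)}u_\lambda\bigr)\,t^{[(a_k)_{k\in J}]}.
\]
The sum is over those $\bm a\in\Z_{\ge0}^\ell$ for which $a_k=\langle h_{i_k},\lambda-\sum_{j>k}a_j\alpha_{i_j}\rangle$ for all $k\notin J$. If the Cartan matrix is symmetric, then every element of $\Phi_J(\mathbf B_{v,w})$ has coefficients in $\Z_{\ge0}[q^{\pm1}]$.
\end{corollary}

\begin{proof}
For $k\notin J$, the weight of $m_k$ in $\PP_J$ is the positive root $v_{\le k-1}\alpha_{i_k}$. All weights of $\PP_J$ lie in $-Q_+$, so $m_k=0$.

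We claim that $e_{i_k}$ kills $g_{k+1}\cdots g_\ell u_\lambda$ for $k\notin J$. Deleting letters, we may take $k=1$. Since $e_iu_{v'\lambda}=0$, we have $(\pi^{v'}(c\circ e_i),y)_L=c([e_i,y]u_{v'\lambda})$. By \cite[3.1.6]{Lu}, the commutator $[e_i,y]$ is a combination of the two skew derivatives of $y$ with Cartan coefficients, and these derivatives are adjoint to left and right multiplication by $\hat f_i$. So $\pi^{v'}(c\circ e_i)\in\hat f_i\A^{v'}+\A^{v'}\hat f_i$. This space is killed by $\phi'$, because $m_1=0$. As $c$ is arbitrary, the claim follows from Proposition \ref{p:phi}.

Proposition \ref{p:braid} (1) now gives the formula. In the symmetric case its coefficients for $c=c_b$ lie in $\Z_{\ge0}[q^{\pm1}]$ by \cite[14.4.13]{Lu}. By \eqref{eq:tau} and \eqref{eq:main}, applying $\tau_\lambda^{-1}$ only multiplies the image by a monomial and a power of $q$.
\end{proof}

\section{Quantum twist automorphisms}

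We show that $\gamma$ and $\iota$ both identify $\Rq$ with a localization of $\A_w^v$. Surjectivity comes from Lemma \ref{l:free}. Injectivity comes from Theorem \ref{t:main} and a bound on growth.

\begin{lemma}\label{l:surj}
Every homogeneous $X\in\Rq$ can be written both as $\tau_\mu(\gamma(a))$ and as $\tau_\lambda^{-1}(\iota(a'))$, with $\lambda,\mu\in P_+$ and $a,a'\in\A_w^v$.
\end{lemma}

\begin{proof}
Write $X=c_{w\lambda}^{-1}c\,c_{v\mu}^{-1}$ with $c$ a weight vector. Replacing $(c,\mu)$ by $(c\,c_{v\mu'},\mu+\mu')$ changes neither $X$ nor $\wt c-v(\lambda+\mu)$. So we may assume that Lemma \ref{l:free} applies to $V(\lambda+\mu)$, with $x=v$, in the weight of $c$. After changing $c$ by an element of $I^v$, we may then assume that $c$ vanishes on $\Uo^+(v,1)V(\lambda+\mu)$. By Lemma \ref{l:inv} (1), the element $a=\pi_w(c)$ lies in $\A^v$, and $X=\tau_\mu(\gamma(a))$.

Likewise, replace $(c,\lambda)$ by $(c_{w\lambda'}c,\lambda+\lambda')$ with $\lambda'$ large. After changing $c$ by an element of $I_w$, we may assume that $c$ vanishes on $\Uo^-[w,1]V(\lambda+\mu)$. Then $a'=\pi^v(c)$ lies in $\A_w$, and $\iota(a')=\tau_\lambda(X)$.
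\end{proof}

For a graded subspace $A\subset\U_q^-$, let $A_{\le n}$ be the sum of its weight spaces $A_{-\beta}$ with $\hgt\beta\le n$. Put $d:=\ell(w)-\ell(v)=|J|$.

\begin{lemma}\label{l:growth}
$\dim(\A_w^v)_{\le n}=O(n^d)$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{eq:lin}
y\cdot(ab)=a\,(y\cdot b)\qquad(y\in\A_v,\ a\in\A^v,\ b\in\U_q^-).
\end{equation}
Indeed, $\A_v$ is stable under the operators $a\mapsto z\cdot a$, which means that $r(\A_v)\subset\A_v\otimes\U_q^-$. Also $a$ is orthogonal to $\U_q^-\Uo^-(v,-1)$, and $\A_v=\U^-(v,-1)$. So only the term $1\otimes y$ of $r(y)$ contributes to $(ab,zy)_L=(a\otimes b,r(z)r(y))_L$.

Let $\lambda=n\rho$, and let $E$ be a graded complement of $V_v(\lambda)^\perp$ in $V(\lambda)$. We claim that the map
\[
\A_w^v\otimes E\to\A_w,\qquad a\otimes u\mapsto a\,D_{u_{w\lambda},u}
\]
is injective. Suppose that $\sum_sa_sD_{u_{w\lambda},u_s}=0$, where the $a_s$ are nonzero and the $u_s$ are linearly independent weight vectors of $E$. Number them so that $\hgt(\lambda-v^{-1}\wt u_s)$ is largest for $s=1$. By Lemma \ref{l:free}, $\varphi(\A_v)u_{v\lambda}=V_v(\lambda)$, and this space is dual to $E$. So there is a homogeneous $y\in\A_v$ with $(u_{v\lambda},yu_s)_\lambda^\varphi=\delta_{s,1}$. The weight of $yu_s$ is $v(\lambda+\beta)$ for some $\beta$ with $\hgt\beta\ge0$. This is a weight of $V(\lambda)$ only if $\beta=0$. Hence $yu_s=\delta_{s,1}u_{v\lambda}$. Applying $y$ to the relation and using \eqref{eq:lin}, we get $a_1D_\lambda=0$. This is impossible in a domain, and the claim is proved.

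The map sends $(\A_w^v)_{\le n}\otimes E$ into $(\A_w)_{\le Cn}$, where $C=1+\hgt(\rho-w\rho)$. By the PBW basis, the latter space has dimension $O(n^{\ell(w)})$. By Lemma \ref{l:free} and the PBW basis of $\U^+(v,1)$, the dimension of $E$ is at least a positive constant times $n^{\ell(v)}$. The lemma follows.
\end{proof}

\begin{theorem}\label{t:iso}
The set $\mathcal D:=\{q^nD_\lambda\mid n\in\Z,\ \lambda\in P_+\}$ is an Ore set of $\A_w^v$. Both $\gamma$ and $\iota$ extend to algebra isomorphisms $\A_w^v[\mathcal D^{-1}]\to\Rq$. For every $J$, the homomorphism $\Phi_J$ is injective.
\end{theorem}

\begin{proof}
Let $\theta$ be the restriction of $\gamma$ or of $\iota$ to $\A_w^v$. By Lemma \ref{l:surj} and \eqref{eq:tau}, for each homogeneous $X\in\Rq$ there is a $\lambda$ with
\begin{equation}\label{eq:clear}
\theta(D_\lambda)X\in\theta(\A_w^v).
\end{equation}
The element $\theta(D_\lambda)$ is $c_{w\lambda}^{-1}c_{v\lambda}$ or $c_{w\lambda}c_{v\lambda}^{-1}$. It is invertible, it $q$-commutes with all homogeneous elements, and its image under $\Phi_J$ is a monomial. Moreover $\theta(D_\lambda)\theta(D_\mu)\in q^{\Z}\theta(D_{\lambda+\mu})$. In view of \eqref{eq:clear}, all assertions follow once we know that $\Phi_J\circ\theta$ is injective.

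Say that an element of $\LL_J$ has \emph{leading exponent} $\bm a$ if it is of the form $z\,t^{[\bm a]}$, where $z\in\PP_J$ has nonzero constant term. Leading exponents add under multiplication, and elements with distinct leading exponents are linearly independent. By \eqref{eq:minor}, the elements $D'_{k,\varpi_{i_k}}$, $k\in J$, have leading exponents $-\bm d(k,\varpi_{i_k})$. These form a triangular basis of $\Z^J$. By \eqref{eq:clear}, the leading exponents that occur in $\Phi_J\theta(\A_w^v)$ therefore generate the group $\Z^J$. Choose $d$ elements of $\A_w^v$ whose images have linearly independent leading exponents, and count their monomials. This shows that
\[
\bar h(n):=\dim\Phi_J\theta\bigl((\A_w^v)_{\le n}\bigr)\ge\kappa n^d
\]
for some constant $\kappa>0$.

Put $h(n)=\dim(\A_w^v)_{\le n}$. Suppose that the kernel of $\Phi_J\circ\theta$ contains a nonzero element $a\in(\A_w^v)_{\le p}$, where $p\ge1$. Then it contains $a(\A_w^v)_{\le n-p}$. Since $\A_w^v$ is a domain, $h(n)\ge\bar h(n)+h(n-p)$. Iterating this inequality shows that $h(n)$ grows at least like $n^{d+1}$, which contradicts Lemma \ref{l:growth}.
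\end{proof}

\begin{definition}
The \emph{quantum twist automorphism} of $\Rq$ is $\eta_{v,w}:=\iota\circ\gamma^{-1}$, where $\iota$ and $\gamma$ denote the isomorphisms of Theorem \ref{t:iso}.
\end{definition}

Thus $\eta_{v,w}$ is the unique automorphism with $\eta_{v,w}\circ\gamma=\iota$ on $\A_w^v$. It reverses weights.

\begin{theorem}\label{t:basis}
The automorphism $\eta_{v,w}$ permutes $\mathbf B_{v,w}$. More precisely, the elements of $\mathbf B_{v,w}$ are the $\tau_\lambda(\gamma(a))$ with $\lambda\in P_+$ and $a\in\Bup\cap\A_w^v$, and
\[
\eta_{v,w}\bigl(\tau_\lambda(\gamma(a))\bigr)=\tau_\lambda^{-1}(\iota(a)).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{p:can}, both $\A_w$ and $\A^v$ are spanned by subsets of $\Bup$. So $\Bup\cap\A_w^v$ is a basis of $\A_w^v$. Each element $a$ of this basis has the form $\pi_w(c_b)$ and also the form $\pi^v(c_{b'})$. The elements $\gamma(a)$ and $\iota(a)$ are nonzero by Theorem \ref{t:iso}, so they belong to $\mathbf B_{v,w}$. Hence all $\tau_\lambda(\gamma(a))$ and $\tau_\lambda^{-1}(\iota(a))$ belong to $\mathbf B_{v,w}$. By Lemma \ref{l:surj}, each of these two families spans $\Rq$, so each is the whole of $\mathbf B_{v,w}$.

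Finally, $\eta_{v,w}$ reverses weights and sends $\gamma(D_\lambda)$ to $\iota(D_\lambda)$. By \eqref{eq:tau}, this gives $\eta_{v,w}\circ\tau_\lambda^{-1}=\tau_\lambda\circ\eta_{v,w}$, and the formula follows.
\end{proof}

For the leftmost subword, the Chamber Ansatz takes exactly the shape it has for unipotent cells. The first assertion below is known \cite{KKOP1}; we include a short proof.

\begin{corollary}\label{c:left}
Assume that the subword is the leftmost one. Then $D_{w_{\le k}\lambda,v_{\le k}\lambda}\in\A_w^v$, and
\[
(\Phi_J\circ\eta_{v,w}^{-1})\bigl(\iota(D_{w_{\le k}\lambda,v_{\le k}\lambda})\bigr)=t^{[-\bm d(k,\lambda)]}.
\]
\end{corollary}

\begin{proof}
Put $M=\Uo^-(v,1)\cdot D_{w_{\le k}\lambda,v_{\le k}\lambda}\subset\A_w$. The weights of $\Uo^-(v,1)$ lie in $v(Q_+\setminus\{0\})$, whereas those of $\PP_J$ lie in $-vQ_+$. By (b), we have $\phi_k(c_{yu_{v_{\le k}\lambda}})=0$ for $y\in\Uo^-(v,1)$. So $\Phi_J\gamma(M)=0$ by \eqref{eq:main}.

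Suppose $M\ne0$. A nonzero homogeneous element of $M$ whose weight is $-\beta$ with $\hgt\beta$ minimal is killed by $\Uo^-(v,1)$. By Lemma \ref{l:inv} (1) it lies in $\A_w^v$, contrary to Theorem \ref{t:iso}. Hence $M=0$, that is, the minor lies in $\A^v$. The formula is now \eqref{eq:minor}.
\end{proof}

\begin{remark}
Let $v=e$. Then $\iota$ identifies the quantum unipotent cell $\A_q[N_-^w]$ with $\Rq$, and $\Phi_J$ is the Feigin homomorphism. By \eqref{eq:comm},
\[
\gamma(D_{u_{w\lambda},u})=q^{(\lambda,\wt u-w\lambda)}\iota(D_{w\lambda,\lambda})^{-1}\iota(D_{u,u_\lambda}).
\]
This is the formula for the inverse twist in \cite[Section 2]{O}. So $\eta_{e,w}$ is the automorphism of \cite{KO}, and Corollary \ref{c:left} with $\lambda=\varpi_{i_k}$ is \cite[Theorem 3.5]{O}, including the power of $q$.
\end{remark}

\appendix
\section{Comparison with the Galashin-Lam twist}

In this appendix $\mathfrak g$ is finite dimensional, and we use the notation of subsection \ref{ss:classical}. The $\Q[q^{\pm1}]$-span of the $c_b$ is a subalgebra of $\Sq$. Hence the $\Q[q^{\pm1}]$-span of $\mathbf B_{v,w}$ is a subalgebra of $\Rq$. It is stable under $\eta_{v,w}$ by Theorem \ref{t:basis}.

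At $q=1$, the algebra $\Sq$ becomes $\mathbb C[G/N_+]$, and $I_w$ and $I^v$ become the ideals of the closures of the two Bruhat cells. These cells meet transversally. So the description of $\Rq$ as a direct limit shows that the above subalgebra specializes to $\mathbb C[R_{v,w}]$.

\begin{proposition}
At $q=1$, the automorphism $\eta_{v,w}^{-1}$ becomes the pullback by the left twist of \cite{GL}.
\end{proposition}

\begin{proof}
We exchange the roles of $B_+$ and $B_-$ in \cite{GL}. By \cite[Section 2]{GL}, the left twist sends $p\in R_{v,w}$ to $y\dot vB_+$, for a certain $y\in N_-$ with $y^T\dot wB_+=p$. At $q=1$, the elements $\pi^v(c)$ and $\pi_w(c)$ are the functions $n\mapsto c(nu_{v\lambda})$ and $n\mapsto c(n^Tu_{w\lambda})$ on $N_-$. Hence, for $a\in\Bup\cap\A_w^v$,
\[
\iota(a)(y\dot vB_+)=a(y)=\gamma(a)(y^T\dot wB_+)=\gamma(a)(p).
\]
By Theorem \ref{t:basis}, the functions $\iota(a)$ and $\iota(D_\lambda)^{-1}$ generate $\mathbb C[R_{v,w}]$.
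\end{proof}

\begin{remark}
At $q=1$, the operator $g_k$ becomes $\exp(t_kf_{i_k})$ for $k\in J$ and $\dot s_{i_k}\exp(-m_kf_{i_k})$ for $k\notin J$. Related charts, indexed by subwords, are used on brick varieties \cite{BGS}.

For the rightmost subword, $m_k=0$. Then Corollary \ref{c:CA} specializes to the formula of Marsh and Rietsch, which is the left twist Chamber Ansatz of \cite{GL}.

For the leftmost subword, $\exp(tf_{i_k})$ normalizes $N_+\cap xN_-x^{-1}$ for $k\in J$ and $x=v_{\le k}^{-1}v$. By induction, omitting the factors $\exp(-m_kf_{i_k})$ changes $g_1\cdots g_\ell$ only by a left factor in $N_+\cap vN_-v^{-1}$. By Corollary \ref{c:left}, this does not change the minors. The resulting formula has the minors and the exponents of the right twist Chamber Ansatz of \cite{GL}, for the pair $(v^{-1},w^{-1})$ and the reversed word.
\end{remark}

\end{document}
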